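\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\exc}{\operatorname{exc}}
\title{Exact local spectral thresholds for perfect matchings\\ in hypergraphs of every uniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a $k$-uniform hypergraph $H$, let $\sigma_d(H)$ be the least spectral radius of the link of a set of $d$ vertices. Liu and O found the exact value of $\sigma_1$ that forces a perfect matching in a large $3$-graph. We solve the problem for all $k\ge4$ and all $1\le d\le k-2$: for large order, the threshold is attained by a space barrier or by a parity barrier. We also find the exact threshold for matchings that cover any fixed proportion of the vertices. The main step is a sharp spectral form of Feige's inequality, in which the summands are reweighted by an arbitrary function of bounded norm. It identifies the hypergraph of largest spectral radius among those with a light fractional vertex cover.
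\end{abstract}

\noindent\emph{Keywords}: perfect matching; fractional vertex cover; uniform hypergraph; spectral radius; link; Feige's inequality.

\medskip
\noindent\emph{AMS 2020 subject classification}: 05C50, 05C65, 05C70, 05D05, 60E15.

\section{Introduction}\label{sec:intro}

A \emph{$k$-graph} $H$ consists of a vertex set $V(H)$ and a family $E(H)$ of $k$-subsets of it, called edges. We write $\nu(H)$ for the largest size of a \emph{matching}, that is, of a family of disjoint edges. A matching is \emph{perfect} when it covers every vertex. Let $1\le d\le k-2$ and put $r=k-d$. The \emph{link} $L_H(D)$ of a $d$-set $D$ is the $r$-graph on $V(H)\setminus D$ whose edges are the sets $e\setminus D$ with $D\subseteq e\in E(H)$. The \emph{spectral radius} of an $r$-graph $G$ is that of its adjacency tensor~\cite{CD}, namely
\begin{equation}\label{eq:rho}
\rho(G)=\max\Bigl\{r\sum_{e\in E(G)}\prod_{v\in e}p_v:\ p\ge0,\ \sum_vp_v^r=1\Bigr\}.
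\end{equation}
For $r=2$ this is the largest adjacency eigenvalue. Put
\[
\sigma_d(H)=\min_{|D|=d}\rho\bigl(L_H(D)\bigr).
\]

The minimum $d$-degree that forces a perfect matching was recently determined for large order~\cite{CLZ,HLWY}, following the proof of Feige's conjecture~\cite{FHWYZZ} and earlier work in~\cite{AFHRRS,TZ}. Lin, Lu, Yuan and Zhao~\cite{LLYZ} introduced the corresponding question for $\sigma_d$. They answered it asymptotically for $3$-graphs, and they conjectured an exact threshold for matchings of each size. Liu and O~\cite{LO} proved the perfect matching case for large order: $\sigma_1(H)>\frac{2n}3-2$ suffices. Further results treat $3$-partite $3$-graphs~\cite{LY,LO} and Hamilton cycles in $3$-graphs~\cite{Liu}. In all of this work the links are graphs, and the proofs rely on matrix methods. Liu and O close by asking about $k\ge4$. In this paper, we determine the threshold in $k$-graphs for every $k\ge4$ and every $d$.

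Two constructions give lower bounds. Let $k\mid n$ and $|V|=n$, and write $S^r_{N,a}$ for the $r$-graph on $N$ vertices formed by all $r$-sets that meet a fixed $a$-set. The \emph{space barrier} is $S^k_{n,n/k-1}$. A \emph{parity barrier} consists of all $k$-sets $e$ with $|e\cap A|\equiv i\pmod2$, where $A\subseteq V$ and $i\in\{0,1\}$ satisfy $|A|\not\equiv in/k\pmod2$. None of these has a perfect matching. Let $\theta_d(k,n)$ be the largest value of $\sigma_d$ among them. For $0<x<1$ let $z=z_r(x)$ be the unique root greater than $1$ of
\begin{equation}\label{eq:z}
\Bigl(\frac{x(z-1)}{1-x}\Bigr)^{r-1}+\Bigl(\frac{z-1}{z}\Bigr)^{r-1}=1,
\qquad\text{and put}\qquad \Lambda_r(x)=(xz)^{r-1}.
\end{equation}

\begin{thm}\label{thm:main}
Let $k\ge4$ and $1\le d\le k-2$. There is $n_0$ such that every $k$-graph $H$ on $n\ge n_0$ vertices with $k\mid n$ and $\sigma_d(H)>\theta_d(k,n)$ has a perfect matching. Moreover, with $r=k-d$,
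\[
\theta_d(k,n)=\Bigl(\max\bigl\{\tfrac12,\Lambda_r(\tfrac1k)\bigr\}+o(1)\Bigr)\binom n{r-1}.
\]
\end{thm}

\begin{thm}\label{thm:linear}
Let $k\ge4$, $1\le d\le k-2$ and $\gamma>0$. If $n$ is large and $\gamma n\le m\le(\frac1k-\gamma)n$, then every $k$-graph $H$ on $n$ vertices with $\sigma_d(H)>\rho(S^{k-d}_{n-d,m-1})$ has a matching of size $m$.
\end{thm}

Both bounds are best possible, the first by definition and the second because of $S^k_{n,m-1}$. Together with~\cite{LO}, Theorem~\ref{thm:main} covers every case in which the links have uniformity at least two. For $d=1$ the space barrier is always the extremal one; for example, $\Lambda_3(\frac14)=0.633\ldots$. For $d=k-2$ we have $\Lambda_2(\frac1k)=(1+\sqrt{4k-3})/(2k)$, so the space barrier is extremal for $k\le5$ and a parity barrier for $k\ge6$. Whenever $\Lambda_r(\frac1k)\le\frac12$, Theorem~\ref{thm:main} contains the asymptotic degree threshold $\frac12$, and its hypothesis can be met by links of density as low as $2^{-r/(r-1)}+o(1)$.

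The two theorems rest on the following inequality.

\begin{thm}\label{thm:ineq}
Let $r\ge2$ and $0<x\le1/\max\{r+1,4\}$. Let $(X_i,F_i)$, $1\le i\le r$, be independent copies of a pair $(X,F)$ with $0\le X\le1$, $F\ge0$, $\E X\le x$ and $\E F^r\le1$. Then
\[
\E\bigl[F_1\cdots F_r\,\one\{X_1+\dots+X_r\ge1\}\bigr]\ \le\ \Lambda_r(x).
\]
Equality is attained. It forces $\Pp(X=1)=1-\Pp(X=0)=x$, with $F$ bounded away from zero.
\end{thm}

Here $X$ plays the part of a fractional vertex cover and $F$ that of a Perron vector. If $F$ is required to be constant, the sharp bound is $1-(1-x)^r$, which is Feige's inequality for identically distributed variables. Weighting by $F$ raises the mean of $X$, and this is the difficulty. For $r=3$ and $x=\frac14$ the extremal pair has weighted mean $0.314\ldots$, where the bound $1-(1-x)^r$ is no longer valid. We show that a competing law must lose in one of three ways: through the Perron equation, through the strict concavity in H\"older's inequality, or through the tail probability itself. The last is measured by two recent theorems, of Chi, Sun and Wang~\cite{CSW} and of Han and Nie~\cite{HN}, which we use as black boxes.

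The passage to matchings follows the division into a nonextremal and an extremal case used in~\cite{LO}. Since the links may have density below one half, divisibility needs more care. We use the lattice-based absorbing method~\cite{KKM,Han}, and we show that the only possible obstructions are congruences modulo $2$ or $3$. Those modulo $3$ arise for $d=k-2$, and they miss the threshold by only an additive constant.

Section~\ref{sec:tools} contains the auxiliary results. Section~\ref{sec:frac} proves Theorem~\ref{thm:ineq} and derives a stability theorem from it. Section~\ref{sec:pm} proves Theorems~\ref{thm:main} and~\ref{thm:linear}, and Section~\ref{sec:conc} lists some remaining questions.

\section{Definitions and tools}\label{sec:tools}

Throughout, $s=1/(r-1)$ and $q=r/(r-1)$, and logarithms are natural. We write $e(G)$ for the number of edges of $G$, and $w(U)=\sum_{v\in U}w(v)$ for a function $w$ on vertices. For an $r$-graph $G$ on $N$ vertices put $\lambda(G)=(r-1)!\,\rho(G)/N^{r-1}$. If $v_1,\dots,v_r$ are independent uniform vertices, then \eqref{eq:rho} reads
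\begin{equation}\label{eq:lambda}
\lambda(G)=\max\Bigl\{\E\bigl[f(v_1)\cdots f(v_r)\one\{\{v_1,\dots,v_r\}\in E(G)\}\bigr]:\ f\ge0,\ \E f(v_1)^r=1\Bigr\}.
\end{equation}
The \emph{density} of $G$ is $r!\,e(G)/N^r$.

\begin{lem}\label{lem:basic}
Fix $r\ge2$ and $c>0$, and let $G$ be an $r$-graph on $N$ vertices, with $N$ large.
\begin{enumerate}
\item[\rm(i)] The spectral radius is monotone and subadditive in the edge set. If $G$ has density $\pi$, then $\pi\le\lambda(G)\le\pi^{1/q}$.
\item[\rm(ii)] If $\rho(G)\ge cN^{r-1}$, then deleting $j$ edges lowers $\rho(G)$ by $O(j/N)$.
\item[\rm(iii)] If $a\ge cN$ and $a+j\le N/2$, then $\rho(S^r_{N,a+j})-\rho(S^r_{N,a})=\Omega(jN^{r-2})$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from \eqref{eq:lambda}, by taking $f=1$ and by H\"older's inequality. A maximizer $p$ in \eqref{eq:rho} satisfies
\begin{equation}\label{eq:eigen}
\rho(G)\,p_v^{r-1}=\sum_{e\ni v}\ \prod_{u\in e\setminus\{v\}}p_u
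\end{equation}
whenever $p_v>0$. The right side is at most $\|p\|_1^{r-1}\le N^{(r-1)^2/r}$. In (ii) we therefore have $p_v=O(N^{-1/r})$, so each edge contributes $O(1/N)$ to \eqref{eq:rho}.

The hypergraph $S^r_{N,a}$ is connected, so its maximizer is positive and unique~\cite{CD,FGH}. Hence it is constant on the $a$-set and on its complement. By \eqref{eq:eigen}, each of the two values is at least a constant multiple of the other, so both are $\Theta(N^{-1/r})$. Passing to $S^r_{N,a+j}$ adds $\Omega(jN^{r-1})$ edges, and (iii) follows.
\end{proof}

\begin{lem}\label{lem:z}
Let $0<x\le1/\max\{r+1,4\}$. Then $z_r(x)-r$ exceeds $0.3$, $0.183$, $0.277$ and $0.33$ for $r=2$, $r=3$, $r=4$ and $r\ge5$, respectively. Also $\Lambda_r(\frac1{r+1})^q>\frac12$ for $r\ge3$.
\end{lem}

\begin{proof}
The left side of \eqref{eq:z} increases with $z$ and with $x$, so we may take $x$ as large as allowed. For $r=2$, $x=\frac14$ and $z=2.3$ it is less than $0.999$. For $x=\frac1{r+1}$ and $z=r+t$ with $0\le t\le1$ it equals
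\[
\Bigl(1+\frac{1-t}{r-1+t}\Bigr)^{-(r-1)}+\Bigl(1+\frac1{r-1+t}\Bigr)^{-(r-1)} .
\]
This decreases with $r$. At $(r,t)=(3,0.183)$, $(4,0.277)$ and $(5,0.33)$ it is less than $0.9999$, $0.9997$ and $0.998$. Finally, $\Lambda_r(\frac1{r+1})^q=(\frac z{r+1})^r$. This exceeds $0.503$ for $r=3$, exceeds $0.53$ for $r=4$, and exceeds $e^{-0.67}>0.51$ for $r\ge5$.
\end{proof}

We now state the two probabilistic results that we need. The first is part of the solution of a conjecture of \L uczak, Mieczkowska and \v Sileikis. It combines~\cite[Theorem~1.1]{CSW} with the estimate given there for the point where the two extremal laws tie. The second refines Ling's proof~\cite{Ling} of Samuels' conjecture.

\begin{thm}[Chi, Sun and Wang~\cite{CSW}]\label{thm:CSW}
Let $r\ge2$. If $Y_1,\dots,Y_r$ are independent, identically distributed and nonnegative, with mean $y\le1/(r+\frac12)$, then $\Pp(\sum_iY_i<1)\ge(1-y)^r$.
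\end{thm}

\begin{thm}[Han and Nie~{\cite[Corollary~1.4]{HN}}]\label{thm:HN}
Let $\Sigma$ be a sum of $r$ independent nonnegative variables of mean $1$. Let $\ell>r$ and $u=\E[\Sigma\mid\Sigma<\ell]$, so that $0\le u\le r$. Then
\[
\Pp(\Sigma<\ell)\ \ge\ B(u):=\frac{\ell-\lceil u\rceil}{\ell-u}\Bigl(1-\frac1{\ell-u}\Bigr)^{r-\lceil u\rceil}.
\]
\end{thm}

\begin{lem}\label{lem:B}
Let $r\ge2$ and $\ell=r+\delta$ with $0<\delta<\frac12$.
\begin{enumerate}
\item[\rm(i)] For all $u\in[0,r]$ we have $B(u)\ge\frac\delta{1+\delta}$.
\item[\rm(ii)] If $u\le r-2+\frac{\delta(2+\delta)}{1+\delta}$, then $B(u)\ge B(r-2)=\bigl(\frac{1+\delta}{2+\delta}\bigr)^2$.
\item[\rm(iii)] If $u\le r-2$, then
$\displaystyle\log\frac{B(0)}{B(u)}\le\bigl(0.591\min\{u,1\}-\delta\bigr)_+\,\frac u{\ell(\ell-u-1)}$.
\end{enumerate}
\end{lem}

\begin{proof}
The function $B$ is continuous. On $[r-1,r]$ it equals $\delta/(\ell-u)$ and increases. For nonintegral $t<r-1$, with fractional part $\{t\}$,
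\[
(\log B)'(t)=(\delta-\{t\})\,\omega(t),\qquad \omega(t)=\frac1{(\ell-t)(\ell-t-1)} .
\]
Thus on each interval $[j-1,j]$ with $j\le r-1$, the function $B$ rises and then falls. Since $\omega$ increases and $\delta<\frac12$, we also have $B(j)<B(j-1)$. This proves (i), and it proves (ii) for $u\le r-2$. On $[r-2,r-1]$ we have $B(u)=(1+\delta)(t-1)/t^2$ with $t=\ell-u$. This takes the same value at $t=2+\delta$ and at $t=\frac{2+\delta}{1+\delta}$, which gives the rest of (ii).

For (iii), let $j$ be an integer and $0<a\le1$, with $[j,j+a]\subseteq[0,r-2]$. Then $\ell-j\ge3$. So on $[0,1]$ the logarithmic derivative of $t\mapsto\omega(j+at)$ is at most that of $1/((3-t)(2-t))$. The mean of $t$ under the first weight is therefore at most its mean under the second, which is $\log\frac{32}{27}/\log\frac43<0.591$. It follows that $\int_0^u\{t\}\omega(t)\,dt\le0.591\min\{u,1\}\int_0^u\omega(t)\,dt$. It remains to note that
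\[
\int_0^u\omega(t)\,dt=\log\Bigl(1+\frac u{\ell(\ell-u-1)}\Bigr)\le\frac u{\ell(\ell-u-1)} .\qedhere
\]
\end{proof}

Besides the Chernoff bounds, we use two facts about matchings. A \emph{fractional matching} is a nonnegative function $f$ on the edges with $\sum_{e\ni v}f(e)\le1$ for every vertex $v$. The first fact is Kahn's form~\cite{Kahn} of the Frankl--R\"odl--Pippenger theorem. For every $k$ and $\eta>0$ there is $\eta'>0$ such that, if a fractional matching $f$ of a $k$-graph $H$ has $\sum_{e\supseteq\{u,v\}}f(e)\le\eta'$ for all $u\ne v$, then $\nu(H)\ge(1-\eta)\sum_ef(e)$. The second is due to Daykin and H\"aggkvist~\cite{DH}: a $k$-partite $k$-graph with classes of size $t$ and minimum vertex degree at least $(1-\frac1k)t^{k-1}$ has a perfect matching.

\section{Fractional stability}\label{sec:frac}

We first prove the inequality, and then use it to describe the hypergraphs that satisfy the spectral condition but have no large matching.

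\begin{proof}[Proof of Theorem~\ref{thm:ineq}]
Write $\Phi$ for the expectation to be bounded, and put
\[
z=z_r(x),\qquad\Lambda=\Lambda_r(x),\qquad\delta_0=z-r,\qquad\beta=1-\frac1z,\qquad\alpha=1-\beta^{r-1}.
\]
Equation \eqref{eq:z} says that $\alpha^s=x(z-1)/(1-x)$. Define
\[
\chi(t)=\bigl(\alpha^q+(1-\alpha^q)t\bigr)^{1/q}\qquad(0\le t\le1).
\]
We may assume that $\mu=\E F>0$. Let $Y$ have the weighted law $\Pp(Y\in\cdot)=\E[F;X\in\cdot]/\mu$, and let $\Sigma=Y_1+\dots+Y_r$ be a sum of independent copies of $Y$. Put
\[
y=\E Y,\qquad v=\E[Y(1-Y)],\qquad Q=\Pp(\Sigma<1),\qquad W=\frac{1-\E\chi(Y)}{1-\alpha}\in[0,1].
\]
Then $\Phi=\mu^r(1-Q)$.

\medskip\noindent\textbf{Claim 1.} We have $\mu^r(1-W^r)\le\Lambda$, with strict inequality if $\E X<x$.

Two applications of H\"older's inequality give
\[
\mu(1-\beta^{r-1}W)=\E[F\chi(X)]\le\chi(\E X)\le\chi(x),\qquad
(1-W^r)^{1/r}(1-\beta^r)^{1/q}+W\beta^{r-1}\le1 .
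\]
Hence $\mu^r(1-W^r)\le\bigl(\chi(x)^q/(1-\beta^r)\bigr)^{r-1}$. Now $\chi(x)^q=x(1+\alpha(z-1))$ and $1-\beta^r=(1+\alpha(z-1))/z$, so the right side is $\Lambda$. This proves the claim.

\medskip
Suppose that $X\in\{0,1\}$ has mean $x$, and that $F$ is proportional to $\chi(X)^s$ with $\E F^r=1$. Then $W=\Pp(Y=0)=\beta$ and $Q=W^r$, and both applications of H\"older's inequality are tight. Thus $\Phi=\Lambda$ is attained.

The admissible laws of $(X,F)$ form a weakly compact set. On this set $\Phi$ is upper semicontinuous, because $\{\sum x_i\ge1\}$ is closed and $F_1\cdots F_r$ is bounded in $L^r$. So a maximizer exists, and from now on $(X,F)$ is any maximizer. Then $\Phi\ge\Lambda$, so $y>0$, and Claim 1 gives
\begin{equation}\label{eq:bad}
Q\le W^r .
\end{equation}
Put $\ell=1/y=r+\delta$ and $h(t)=\Pp(t+Y_2+\dots+Y_r\ge1)$.

\medskip\noindent\textbf{Claim 2.} Almost surely $\Phi F^{r-1}=\mu^{r-1}h(X)$. Moreover $\delta\ge\delta_0$, and $u=\ell\,\E[\Sigma\mid\Sigma<1]$ satisfies
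\begin{equation}\label{eq:tilt}
Qu\le\frac{r(r-1)(\delta-\delta_0)}\ell .
\end{equation}

Let $F'\ge0$ be defined on the same space, with $\E F'^r\le1$. Differentiating $\Phi$ along the segment from $F$ to $F'$ shows that $\mu^{r-1}\E[F'h(X)]\le\Phi$. Equality holds for $F'=F$, so the equality case of H\"older's inequality gives the first assertion. It implies
\[
\E\bigl[Yh(Y)^{-s}\bigr]=\Phi^{-s}\,\E[X;F>0]\le x\Lambda^{-s}=\frac1z .
\]
As $h\le1$, we get $\ell\ge z>r$. In particular $Q>0$ and $u$ is defined. By symmetry,
\[
\E[Y(1-h(Y))]=\frac1r\,\E[\Sigma;\Sigma<1]=\frac{yQu}r .
\]
Jensen's inequality for the size-biased law of $Y$ now gives $y(1-Qu/r)^{-s}\le1/z$. Hence $1-Qu/r\ge(z/\ell)^{r-1}\ge1-(r-1)(\ell-z)/\ell$, which is \eqref{eq:tilt}.

\medskip
Suppose first that $v=0$. Then $Y\in\{0,1\}$ and $Q=(1-y)^r=W^r$. By Claim 1, $\Phi=\Lambda$ and $\E X=x$. Since $h\ge h(0)>0$, Claim 2 shows that $F$ is bounded away from zero, and so $X\in\{0,1\}$ as well. This is the conclusion of the theorem. We therefore assume $v>0$ and seek a contradiction. Put
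\[
c=1-\frac1{1-\alpha}\int_\alpha^1t^s\,dt\in(0,1).
\]

\medskip\noindent\textbf{Claim 3.} We have $W<1-y-cv$. If $r\ge3$, then $c(r-\frac12)\ge\frac12-\delta_0$.

The function
\[
\psi(t)=\frac{1-\chi(t)}{(1-\alpha)(1-t)}=\frac1{1-\alpha}\int_0^1\chi'\bigl(t+(1-t)a\bigr)\,da
\]
is strictly convex, because $\chi'$ is. Its values at $0$ and $1$ are $1$ and $1-c$. So $\psi(t)<1-ct$ on $(0,1)$, and $W=\E[(1-Y)\psi(Y)]<1-y-cv$.

For the second assertion we use Lemma~\ref{lem:z} and $1-\alpha=(1-1/z)^{r-1}$. If $r=3$, then $\alpha<0.53$, so $c>0.128$ and $\frac52c>0.32>\frac12-\delta_0$. In general $t^s\le1-s(1-t)$, so $c\ge s(1-\alpha)/2$. For $r=4$ we have $1-\alpha>0.449$, so $\frac72c>0.26>\frac12-\delta_0$. For $r\ge5$ we have $1-\alpha>1/e$, so $c(r-\frac12)>0.18>\frac12-\delta_0$.

\medskip\noindent\textbf{Claim 4.} We have $\delta<\frac12$. If $r\ge3$, then $Q<(1-y)^re^{-(\delta-\delta_0)/r}$.

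By \eqref{eq:bad} and Claim 3, $Q<(1-y-cv)^r<(1-y)^r$. So Theorem~\ref{thm:CSW} gives $\delta<\frac12$.

Next multiply the law of $Y$ by the density $1-ct$. The result is a smaller measure, of total mass $1-cy$. After normalization its mean is $y'=(y-cy+cv)/(1-cy)$. If $y'\le1/(r+\frac12)$, then Theorem~\ref{thm:CSW} would give
\[
Q\ge(1-cy)^r(1-y')^r=(1-y-cv)^r,
\]
which is false. Hence $y'>1/(r+\frac12)$. Rearranging and using Claim 3,
\[
(r+\tfrac12)cv>y\bigl(\delta-\tfrac12+c(r-\tfrac12)\bigr)\ge y(\delta-\delta_0).
\]
Since $y/(1-y)=1/(\ell-1)$ and $(r+\frac12)(\ell-1)<r^2$, we obtain $1-y-cv<(1-y)(1-(\delta-\delta_0)/r^2)$. The claim follows.

\medskip
Theorem~\ref{thm:HN}, applied to the variables $\ell Y_i$, gives $Q\ge B(u)$. By Claim 4, Lemma~\ref{lem:B} is available.

\medskip\noindent\textbf{Claim 5.} We have $u\le r-2+\frac{\delta(2+\delta)}{1+\delta}$.

Otherwise \eqref{eq:tilt} and Lemma~\ref{lem:B}(i) give
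\[
\frac{r+\delta}{1+\delta}\Bigl(r-2+\frac{\delta(2+\delta)}{1+\delta}\Bigr)<r(r-1)\Bigl(1-\frac{\delta_0}\delta\Bigr).
\]
Recall that $\delta_0\le\delta<\frac12$, and use Lemma~\ref{lem:z}. If $r=2$, the left side exceeds $0.3\cdot(\frac53)^2>0.83$, and the right side is less than $0.8$. If $r=3$, the left side is $(3+\delta)(1+\delta/(1+\delta)^2)\ge3+\frac73\delta$, and the right side is less than $6-1.098/\delta$. This is impossible, since $\frac73\delta+1.098/\delta\ge2\sqrt{2.562}>3$. If $r\ge4$, the left side exceeds $r(r-2+\delta)/(1+\delta)\ge r(\frac23r-1)$, and the right side is less than $0.446\,r(r-1)$. This is again impossible.

\medskip\noindent\emph{Completion of the proof.} Put $u'=\min\{u,r-2\}$. By Claim 5 and Lemma~\ref{lem:B}(ii),
\begin{equation}\label{eq:Qlow}
Q\ge B(u')\qquad\text{and}\qquad Q\ge\Bigl(\frac{1+\delta}{2+\delta}\Bigr)^2 .
\end{equation}
Note that $B(0)=(1-y)^r$. For $r=2$ we have $u'=0$, and \eqref{eq:Qlow} contradicts $Q<(1-y)^r$.

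Let $r\ge3$. By \eqref{eq:tilt}, Claim 4 and Lemma~\ref{lem:B}(iii),
\[
\frac{Qu'\ell}{r^2(r-1)}\le\frac{\delta-\delta_0}r<\log\frac{B(0)}{B(u')}\le\bigl(0.591\min\{u',1\}-\delta\bigr)_+\frac{u'}{\ell(\ell-u'-1)} .
\]
Thus $u'>0$ and the bracket is positive. Cancel $u'$, and use $\ell>r$ and \eqref{eq:tilt} once more. This gives
\begin{equation}\label{eq:final}
0.591\min\{u',1\}>\delta+\frac{Q\ell(\ell-u'-1)}{r(r-1)}\ge\delta_0+\frac{Q\ell(\ell-1)}{r(r-1)} .
\end{equation}
For $r\ge4$ the right side exceeds $0.277+(1.277/2.277)^2>0.5915$ by \eqref{eq:Qlow}, a contradiction.

For $r=3$ we have $\ell>3.183$ and $Q>0.293$. The right side of \eqref{eq:final} then exceeds $0.522$, so $u'>0.88$. Now \eqref{eq:tilt} gives $\delta>0.183+0.293\cdot0.88\cdot3.183/6>0.319$. Hence $Q>0.323$ and $\ell(\ell-1)/6>1.282$. The right side of \eqref{eq:final} therefore exceeds $0.597$, which is the final contradiction.
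\end{proof}

For the rest of the paper, $k\ge4$ and $1\le d\le k-2$ are fixed, $r=k-d$, and
\[
\tau=\max\bigl\{\tfrac12,\Lambda_r(\tfrac1k)\bigr\}.
\]
Theorem~\ref{thm:ineq} applies to every $x\in(0,\frac1k]$. We first use it to evaluate the barriers.

\begin{lem}\label{lem:barriers}
If $m\le n/k$ and $m/n\to x>0$, then $\lambda(S^r_{n-d,m-1})\to\Lambda_r(x)$. Moreover $\theta_d(k,n)=(\tau+o(1))\binom n{r-1}$. If $r=2$, then $\theta_d(k,n)\ge\frac{n-d}2-o(1)$.
\end{lem}

\begin{proof}
The first assertion follows from \eqref{eq:lambda}, from Theorem~\ref{thm:ineq} and its extremal pair, and from the continuity of $\Lambda_r$. It evaluates the space barrier, whose links are complete or equal to $S^r_{n-d,n/k-1}$.

Take the parity barrier with $i=0$ and with $|A|$ odd and between $\frac n2+d+1$ and $\frac n2+d+3$. Its links have density $\frac12+o(1)$. If $r=2$, each link either contains a clique on at least $\frac n2+1$ vertices or is complete bipartite with parts of size $\frac{n-d}2+O(1)$. This proves the lower bounds.

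Now take any parity barrier. If $A$ is empty or equal to $V$, it has no edges. Otherwise, up to deleting $d$ vertices, its links include both the $r$-graph of sets meeting $A$ oddly and that of sets meeting $A$ evenly. We show that one of these has $\lambda\le\frac12$. Exchanging $A$ with its complement preserves this pair of $r$-graphs, so assume that $a=|A|/n\le\frac12$. For $f$ as in \eqref{eq:lambda}, put $b=\E[f;A]$ and $b'=\E[f;V\setminus A]$, so that $b+b'\le1$. The value of $f$ on the odd $r$-graph is at most $\frac12((b'+b)^r-(b'-b)^r)$. This is at most $\frac12$ unless $r$ is odd and $b>b'$. In that case, Clarkson's inequality, the convexity of $a^{1-r}$ and H\"older's inequality give, in turn,
\[
(b+b')^r+(b-b')^r\le2^{r-1}(b^r+b'^r)\le\frac{b^r}{a^{r-1}}+\frac{b'^r}{(1-a)^{r-1}}\le1 .\qedhere
\]
\end{proof}

\begin{lem}\label{lem:linkstab}
Let $0<x\le\frac1k$ and $\varepsilon>0$. There is $\eta>0$ such that the following holds for large $N$. Let $G$ be an $r$-graph on $N$ vertices with $\lambda(G)\ge\Lambda_r(x)-\eta$. Let $w:V(G)\to[0,1]$ have total weight at most $(x+\eta)N$, and suppose that $w(e)\ge1$ for all but $\eta N^r$ edges. Then $A=\{v:w(v)>\frac12\}$ satisfies
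\[
\bigl||A|-xN\bigr|\le\varepsilon N,\qquad\sum_v|w(v)-\one_A(v)|\le\varepsilon N,
\]
and all but $\varepsilon N^r$ of the $r$-sets meeting $A$ are edges of $G$.
\end{lem}

\begin{proof}
Take counterexamples with $\eta\to0$ and $N\to\infty$, and let $f$ attain the maximum in \eqref{eq:lambda}. Along a subsequence, the law of $(w(v),f(v))$ at a uniform vertex $v$ converges to that of an admissible pair $(X,F)$. Any $o(N^r)$ edges contribute $o(1)$ to \eqref{eq:lambda}, by Lemma~\ref{lem:basic}(i). So by upper semicontinuity $(X,F)$ attains equality in Theorem~\ref{thm:ineq}. The law of $X$ then gives the two displayed estimates, with $o(1)$ in place of $\varepsilon$.

In particular, only $o(N^r)$ edges of $G$ avoid $A$. The value of $f$ on the $r$-graph of all sets meeting $A$ tends to $\Lambda_r(x)$, and its value on $G$ is at least $\Lambda_r(x)-o(1)$. Hence the nonedges meeting $A$ contribute $o(1)$. Since $f$ is bounded below by a positive constant on all but $o(N)$ vertices, there are $o(N^r)$ such nonedges. This is a contradiction.
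\end{proof}

In the next proof, the passage to the link of a set of light vertices comes from~\cite{AFHRRS}. Approximate covers were used for the Erd\H os matching conjecture in~\cite{CLZ}.

\begin{thm}\label{thm:stab}
Let $0<x\le\frac1k$ and $\varepsilon>0$. There is $\eta>0$ such that, for every fixed positive $x'<\frac1k$ with $x'\le x+\eta$, the following holds for large $N$. Let $H$ be a $k$-graph on $N$ vertices with $\nu(H)\le x'N$ and $\lambda(L_H(D))\ge\Lambda_r(x)-\eta$ for every $d$-set $D$. Then there is a set $A$ with $\bigl||A|-xN\bigr|\le\varepsilon N$ and $e(H-A)\le\varepsilon N^k$.
\end{thm}

\begin{proof}
Let $3\eta$ be the constant of Lemma~\ref{lem:linkstab} for $x$ and $\varepsilon/(2k)$. Let $\gamma>0$ be small in terms of $\eta$ and $\frac1k-x'$.

Maximize $\sum_ef(e)$ over fractional matchings with $f(e)\le\kappa:=N^{3/2-k}$ for all $e$. Every pair of vertices carries weight at most $N^{-1/2}$, so Kahn's theorem bounds the maximum by $(x'+\gamma)N$. By linear programming duality there is $w_0:V(H)\to[0,1]$ with
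\[
w_0(V(H))+\kappa\sum_{e\in E(H)}(1-w_0(e))_+\le(x'+\gamma)N .
\]
Call an edge \emph{exceptional} if $w_0(e)<1-\gamma$. There are at most $N^{k-1/2}/\gamma$ exceptional edges.

Let $Z$ consist of the $\lceil\gamma N\rceil$ lightest vertices, and let $t$ be the largest weight in $Z$. Then $\sum_v(w_0(v)-t)_+\le(x'+3\gamma-t)N$. In particular $t\le x'+3\gamma$, so $1-\gamma-kt>0$. Put
\[
w(v)=\min\Bigl\{1,\ \frac{(w_0(v)-t)_+}{1-\gamma-kt}\Bigr\}.
\]
This function vanishes on $Z$ and gives every unexceptional edge weight at least $1$. Its mean is at most
\[
\frac{x'+3\gamma-t}{1-\gamma-kt}\le\frac{x'+3\gamma}{1-\gamma}\le x+2\eta .
\]
By averaging, some $d$-set $D\subseteq Z$ lies in only $o(N^r)$ exceptional edges. Apply Lemma~\ref{lem:linkstab} to $L_H(D)$ and $w$. The resulting set $A$ has the required size, and at most $\varepsilon N/2$ vertices outside $A$ have weight at least $1/k$. Every edge of $H-A$ is exceptional or contains one of these vertices.
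\end{proof}

\section{From stability to perfect matchings}\label{sec:pm}

In this section $H$ stands for a sequence of $k$-graphs with vertex set $V$ and order $n\to\infty$. We pass to subsequences freely, implied constants may depend on the sequence, and all assertions are made for large $n$.

\subsection{Absorbing sets}\label{sec:absorb}

An \emph{absorber} for a set $T$ is a set $U$ disjoint from $T$ such that $H[U]$ and $H[U\cup T]$ both have perfect matchings. Given a labelling $\phi:V\to\mathbb Z_g$ and an element $c\in\mathbb Z_g$, the \emph{excess} of a set $T$ with $k\mid|T|$ is
\[
\exc(T)=\phi(T)-c|T|/k\in\mathbb Z_g .
\]
Excess is additive on disjoint sets. Among any $g$ elements of $\mathbb Z_g$, some nonempty subfamily sums to zero. So any family of such sets, pairwise disjoint, splits into groups of at most $g$ members with total excess zero, and a remainder of at most $g-1$ members. We call this the \emph{zero-sum property}.

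The next lemma builds absorbers from reachability~\cite{LM} and from the lattice of robust edge types~\cite{KKM,Han}. The spectral hypothesis serves to bound the index of this lattice.

\begin{lem}\label{lem:lattice}
Suppose that $\lambda(L_H(D))\ge\tau-o(1)$ for all $d$-sets $D$, and let $\varepsilon>0$ be small in terms of $k$. Along a subsequence there are constants $g\in\{1,2,3\}$, $c\in\mathbb Z_g$, $b\in\mathbb N$ and $\zeta>0$, a labelling $\phi:V\to\mathbb Z_g$, and a set $V_0$ with $|V_0|\le\varepsilon n$, such that the following hold.
\begin{enumerate}
\item[\rm(i)] Each $v\in V_0$ lies in at least $\frac1{13}\binom n{k-1}$ edges of excess zero that meet $V_0$ only in $v$.
\item[\rm(ii)] Each $T\subseteq V\setminus V_0$ of size $k$, $2k$ or $3k$ with $\exc(T)=0$ has at least $\zeta n^b$ absorbers of size $b$.
\item[\rm(iii)] If $g=3$, then $r=2$, $d\ge4$, and two of the labels each occur at least $0.49n$ times.
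\end{enumerate}
\end{lem}

\begin{proof}
\emph{The partition.} By Lemma~\ref{lem:basic}(i), every link has density at least $\tau^q-o(1)\ge\frac14-o(1)$. So every vertex has degree at least $(\frac14-o(1))\binom n{k-1}$. Join two vertices in a graph $R$ if their vertex links share at least $\frac1{50}\binom n{k-1}$ edges. By inclusion and exclusion, $R$ has no independent set of size five.

Every set $U$ of at least $\varepsilon n$ vertices contains a set $U'$ of at least $\varepsilon n/30$ vertices such that $R[U']$ has minimum degree at least $\frac23|U'|$. Indeed, while some vertex violates this degree bound, pass to its nonneighbors in the current set. This keeps a third of the set, up to one vertex, and it lowers the independence number, so it happens at most three times. Extracting such sets repeatedly gives a partition $V=V_0\cup U_1\cup\dots\cup U_p$ with $|V_0|\le\varepsilon n$. We may assume that $p$ is constant.

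Two vertices $u,v\in U_i$ have $\Omega(n)$ common neighbors $w$ in $R$. Choose one, together with disjoint $(k-1)$-sets from the common link of $u,w$ and from the common link of $w,v$. This yields $\Omega(n^{2k-1})$ sets $C$ of size $2k-1$ such that $H[C\cup\{u\}]$ and $H[C\cup\{v\}]$ both have perfect matchings. We call them \emph{connectors}.

\medskip\noindent\emph{The group.} The \emph{type} of $T\subseteq V\setminus V_0$ is the vector $(|T\cap U_i|)_{i\le p}$. We may assume that the number of edges of each type, divided by $n^k$, converges. Call a type \emph{robust} if the limit is positive. Let $\mathcal L\subseteq\mathbb Z^p$ be the lattice generated by the robust types. Let $\gamma_i$ be the image of the $i$th unit vector in $\mathbb Z^p/\mathcal L$, and put $\Gamma=\{\gamma_1,\dots,\gamma_p\}$. Give the vertices of $U_i$ the \emph{value} $\gamma_i$. The vertices of one value form a \emph{class}.

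Write $d\Gamma$ for the set of sums of $d$ elements of $\Gamma$. For $\xi\in d\Gamma$ let $G_\xi$ consist of the $r$-subsets of $V\setminus V_0$ whose values sum to $-\xi$. These $r$-graphs are edge-disjoint. There are $\Omega(n^d)$ sets $D$ of size $d$ with value sum $\xi$, and only $o(n^k)$ edges have a nonrobust type. So for some such $D$, all but $(\varepsilon+o(1))n^r$ edges of $L_H(D)$ lie in $G_\xi$. We claim that
\begin{equation}\label{eq:sumset}
|d\Gamma|\le\min\{d,3\}.
\end{equation}

Let $r\ge3$. Each $G_\xi$ has density at least $\tau^q-O(\varepsilon)$. Since $\tau^q\ge2^{-3/2}>\frac13$, we get $|d\Gamma|\le2$. If $d=1$, then $\tau^q>\frac12$ by Lemma~\ref{lem:z}, and $|d\Gamma|=1$.

Let $r=2$. Then $\rho(G_\xi)\ge(\tau-O(\sqrt\varepsilon))n\ge0.499n$. Each nontrivial component of $G_\xi$ is a clique on one class or a complete bipartite graph between two classes. A component with spectral radius at least $0.499n$ uses only classes of size greater than $n/3$. There are at most two such classes, say with values $\gamma$ and $\gamma'$. Hence $-d\Gamma\subseteq\{2\gamma,\gamma+\gamma',2\gamma'\}$. If $|d\Gamma|=3$, then both cliques occur as such components, so both classes have at least $0.499n$ vertices. If $d\le3$, then $k\le5$ and $\tau>0.51$. In that case the large component must be a clique on more than $n/2$ vertices, so $|d\Gamma|=1$. This proves \eqref{eq:sumset}.

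Put $\Gamma'=\Gamma-\gamma_1$. By \eqref{eq:sumset}, two consecutive terms of the chain $\{0\}\subseteq\Gamma'\subseteq2\Gamma'\subseteq\dots\subseteq d\Gamma'$ coincide. So $d\Gamma'$ is a group of order $g\le3$, which we identify with $\mathbb Z_g$. Put $\phi=\gamma_i-\gamma_1$ on $U_i$, and put $c=-k\gamma_1$. This element lies in $\mathbb Z_g$ because a robust type exists. A set $T\subseteq V\setminus V_0$ with $k\mid|T|$ now has its type in $\mathcal L$ exactly when $\exc(T)=0$. Part (iii) was shown above. For (i), label each $v\in V_0$ so as to maximize the number of edges of excess zero among those that meet $V_0$ only in $v$.

\medskip\noindent\emph{The absorbers.} There are boundedly many possible types for $T$ in (ii). Write each as a difference of two sums of robust types. Accordingly, choose matchings $M^+$ and $M^-$ of bounded size, disjoint from each other and from $T$, such that $V(M^+)$ and $T\cup V(M^-)$ have the same type. Pair the vertices of these two sets so that partners lie in the same $U_i$, and choose a connector for each pair. The connectors are taken disjoint from each other and from all earlier choices.

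Let $U$ be the union of $V(M^+)$, $V(M^-)$ and the connectors. Matching each connector with its vertex in $V(M^+)$ and adding $M^-$ covers $U$. Matching each connector with its other vertex and adding $M^+$ covers $U\cup T$. Finally, add disjoint edges to $U$ until it has a size $b$ that is the same for all types. Each choice of $j$ vertices in this construction can be made in $\Omega(n^j)$ ways, and each set $U$ arises $O(1)$ times. This proves (ii).
\end{proof}

The absorbing set is now obtained by the random selection of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}.

\begin{lem}\label{lem:absorb}
In the setting of Lemma~\ref{lem:lattice} there is a constant $\xi>0$ with the following property. Given any $2k$ or fewer vertices, there is a set $Z$ avoiding them with $|Z|\le\varepsilon n$, $k\mid|Z|$ and $\exc(Z)=0$, such that $H[Z\cup W]$ has a perfect matching whenever $W\subseteq V\setminus(V_0\cup Z)$, $|W|\le\xi n$, $k\mid|W|$ and $\exc(W)=0$.
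\end{lem}

\begin{proof}
Put $\mu=\min\{\varepsilon/(2b),\zeta/20\}$ and $\xi=\zeta\mu/4$. Select each $b$-set independently with probability $\mu n^{1-b}$. By the Chernoff bounds and Markov's inequality, some outcome has the following three properties. At most $2\mu n$ sets are selected. At most $2\mu^2n$ pairs of them intersect. Every $T$ in Lemma~\ref{lem:lattice}(ii) has at least $\zeta\mu n/2$ selected absorbers.

Discard one set from each intersecting pair. Then discard the sets that have no perfect matching or that contain a given vertex. By the zero-sum property, discarding at most two more leaves a family whose union $Z$ has excess zero. Every $T$ retains at least $\xi n$ absorbers.

Split $W$ into $k$-sets. By the zero-sum property, these can be grouped into sets $T$ as in Lemma~\ref{lem:lattice}(ii). Assign distinct absorbers to the groups greedily.
\end{proof}

\subsection{The nonextremal case}\label{sec:nonext}

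The exact value of the threshold enters through the next lemma, which removes the congruence obstruction.

\begin{lem}\label{lem:residue}
In the setting of Lemma~\ref{lem:lattice}, suppose that $k\mid n$ and $\sigma_d(H)>\theta_d(k,n)$. Then $H$ has a matching $M_0$ of at most two edges with $\exc(V(M_0))=\exc(V)$.
\end{lem}

\begin{proof}
We may assume that $\exc(V)\ne0$. Call an edge \emph{wrong} if its excess is nonzero. If $g=2$, any wrong edge will do. One exists, since otherwise $H$ lies in the parity barrier with $A=\phi^{-1}(1)$ and $i=c$.

Let $g=3$, so that $r=2$ and $d=k-2\ge4$. Given two disjoint wrong edges, one of them or their union has the required excess. So suppose that the wrong edges pairwise intersect. Then at most one vertex lies in more than $2kn^{k-2}$ wrong edges, since otherwise two disjoint ones could be chosen greedily. Also every wrong edge meets any given one. Hence there is a vertex $u$ such that only $O(n^d)$ wrong edges avoid $u$.

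Let $A_1$ and $A_2$ be the two large label classes with $u$ removed, and let $\phi_1$ and $\phi_2$ be their labels. Choose $j\in\{0,1,2\}$ with $j\phi_1+(d-j)\phi_2+2\phi_2=c$. Then also $(j+1)\phi_1+(d-j-1)\phi_2+2\phi_1=c$. By averaging, there are $d$-sets $D_1,D_2\subseteq A_1\cup A_2$ with $|D_1\cap A_1|=j+1$ and $|D_2\cap A_1|=j$, each lying in only $O(1)$ wrong edges that avoid $u$. The numbers $a_i=|A_i\setminus D_i|$ satisfy
\[
a_1+a_2\le(n-1)-(j+1)-(d-j)=n-d-2 .
\]

The edges of excess zero through $D_i$ correspond to pairs with label sum $2\phi_i$. Such a pair lies inside the $i$th large class or joins the other two classes, one of which has at most $0.02n$ vertices. So after deleting $O(1)$ edges, $L_H(D_i)$ is contained in the join $J_i$ of $u$ with a graph $K_{a_i}\cup J_i'$, where $\rho(J_i')\le n/4$. Write $\rho_i=\rho(J_i)$. Eliminating all coordinates but that of $u$ from the eigenvalue equation gives
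\[
\rho_i\le\frac{a_i}{\rho_i-a_i+1}+\frac n{\rho_i-n/4}.
\]
If $\rho_i\ge a_i+\frac12$, the right side is at most $\frac23a_i+5$, which is absurd. By Lemma~\ref{lem:basic}(ii), it follows that $\rho(L_H(D_i))\le a_i+\frac12+o(1)$ for $i=1,2$. Thus $\sigma_d(H)\le\frac{n-d-1}2+o(1)$. By Lemma~\ref{lem:barriers} this is less than $\theta_d(k,n)$, a contradiction.
\end{proof}

\begin{thm}\label{thm:nonext}
Fix $\varepsilon_0>0$. Suppose that $k\mid n$ and $\sigma_d(H)>\theta_d(k,n)$, and that $e(H-A)>\varepsilon_0n^k$ for every set $A$ with $\bigl||A|-n/k\bigr|\le\varepsilon_0n$. Then, along a subsequence, $H$ has a perfect matching.
\end{thm}

\begin{proof}
Let $\eta$ be given by Theorem~\ref{thm:stab} for $x=\frac1k$ and $\varepsilon_0/2$. Let $\varepsilon$ be small in terms of $\eta$ and $\varepsilon_0$. By Lemma~\ref{lem:barriers}, we may apply Lemma~\ref{lem:lattice} with this $\varepsilon$. Take $M_0$ from Lemma~\ref{lem:residue}, and take $\xi$ and a set $Z$ avoiding $V(M_0)$ from Lemma~\ref{lem:absorb}. Using Lemma~\ref{lem:lattice}(i), greedily cover the remaining vertices of $V_0$ by a matching $M_1$ of edges of excess zero that avoids $Z\cup V(M_0)$.

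Put $H'=H-(Z\cup V(M_0)\cup V(M_1))$, and let $N$ be its order. Then $n-N\le(k+2)\varepsilon n$, the set $V(H')$ avoids $V_0$, and $\exc(V(H'))=0$. By Lemma~\ref{lem:basic}(i), every link of $H'$ has $\lambda\ge\Lambda_r(\frac1k)-\eta$.

Suppose that $\nu(H')\le(1-\frac\xi2)N/k$. Then Theorem~\ref{thm:stab} gives a set $A$ with $\bigl||A|-N/k\bigr|\le\varepsilon_0N/2$ and $e(H'-A)\le\varepsilon_0N^k/2$. Restoring the deleted vertices adds at most $(k+2)\varepsilon n^k$ edges, so $A$ contradicts the hypothesis.

Hence $H'$ has a matching that misses at most $\xi n/2$ vertices. By the zero-sum property, removing at most two of its edges leaves a matching $M_2$ with $\exc(V(M_2))=0$. The set $W=V(H')\setminus V(M_2)$ has excess zero and size at most $\xi n$. A perfect matching of $H[Z\cup W]$ completes $M_0\cup M_1\cup M_2$.
\end{proof}

\subsection{The extremal case}\label{sec:ext}

In this subsection, up to the proofs of the main theorems, we assume that
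\begin{equation}\label{eq:standing}
m\le\frac nk,\qquad\frac mn\to x>0,\qquad\sigma_d(H)>\rho\bigl(S^r_{n-d,m-1}\bigr).
\end{equation}
The argument extends the treatment of the first space barrier in~\cite[Section~4.3]{LO}. The matrix estimates used there are replaced by Lemmas~\ref{lem:basic} and~\ref{lem:linkstab}.

\begin{lem}\label{lem:defect}
If $1\le t=o(n)$ and $|C|=m-t$, then $\nu(H-C)\ge t$.
\end{lem}

\begin{proof}
Suppose that $\nu(H-C)<t$. Let $P$ be the set of vertices of degree more than $ktn^{k-2}$ in $H-C$. Any matching of $H-C-P$ can be extended greedily, by one edge for each vertex of $P$, until it has $t$ edges or $P$ is exhausted. Thus $j:=t-1-|P|\ge0$, and $H'=H-C-P$ has $\nu(H')\le j$. The vertices of a maximum matching meet every edge, so
\begin{equation}\label{eq:few}
e(H')\le kj\cdot ktn^{k-2}.
\end{equation}

Let $D$ be a $d$-set in $H'$. Deleting the edges of $L_{H'}(D)$ from $L_H(D)$ leaves only edges that meet $C\cup P$, and this set has size $m-1-j$. By Lemma~\ref{lem:basic}(ii) and \eqref{eq:standing},
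\[
\rho\bigl(S^r_{n-d,m-1}\bigr)<\rho(L_H(D))\le\rho\bigl(S^r_{n-d,m-1-j}\bigr)+O\bigl(e(L_{H'}(D))/n\bigr).
\]
So $L_{H'}(D)$ has at least one edge, and by Lemma~\ref{lem:basic}(iii) it has $\Omega(jn^{r-1})$ edges. Summing over $D$ gives $e(H')>0$ and $e(H')=\Omega(jn^{k-1})$. This contradicts \eqref{eq:few}, both when $j=0$ and when $j\ge1$.
\end{proof}

\begin{thm}\label{thm:ext}
If there is a set $A$ with $|A|=m+o(n)$ and $e(H-A)=o(n^k)$, then $\nu(H)\ge m$.
\end{thm}

\begin{proof}
We may assume that $|A|=m$. Put $B=V\setminus A$. By Lemma~\ref{lem:barriers}, every link has $\lambda\ge\Lambda_r(x)-o(1)$. So Lemma~\ref{lem:linkstab} with $w=\one_A$ gives the following, uniformly in the $d$-set $D$:
\begin{equation}\label{eq:full}
\text{if $L_H(D)$ has $o(n^r)$ edges inside $B$, then it has $o(n^r)$ nonedges meeting $A$.}
\end{equation}

\emph{Step 1: exceptional vertices.} Call a $k$-set \emph{bad} if it is an edge inside $B$, or a nonedge with one or two vertices in $A$. The hypothesis of \eqref{eq:full} holds for all but $o(n^d)$ of the $d$-sets in $B$. Since $d\le k-2$, every bad $k$-set contains a $d$-subset of $B$. So there are $o(n^k)$ bad sets. Choose $\beta\to0$ so slowly that their number is $o(\beta^2n^k)$ and $\beta n\to\infty$.

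Let $W$ be the set of vertices that lie in at least $\beta n^{k-1}$ bad sets. Then $|W|=o(\beta n)$. Let $P$ be the set of those $v\in W$ that lie in at least $\beta n^{k-1}$ edges whose other vertices are all in $B$.

\medskip\noindent\emph{Step 2: a new partition.} Start from $(A\setminus W)\cup P$. If this set has more than $m$ vertices, remove vertices of $A\setminus W$ until $m$ remain. Call the result $A'$, and write $|A'|=m-t$. Then $P\subseteq A'$, $0\le t\le|W|$ and $|A\triangle A'|\le2|W|$.

We claim that every $v\notin P$ lies in only $o(n^{k-1})$ nonedges having exactly one vertex in $A'$. We may ignore the $k$-sets in which a vertex other than $v$ belongs to $A\triangle A'$. Suppose first that $v\notin W$. Then $v\in A'$ implies $v\in A$, so each remaining nonedge has one or two vertices in $A$. It is therefore bad, and there are fewer than $\beta n^{k-1}$ of these.

Suppose now that $v\in W\setminus P$. Then $v\notin A'$, so each remaining nonedge consists of $v$, one vertex of $A$ and $k-2$ vertices of $B$. As $v\notin P$, the hypothesis of \eqref{eq:full} holds for $D=\{v\}\cup D'$ for all but $o(n^{d-1})$ of the $(d-1)$-sets $D'\subseteq B\setminus\{v\}$. Summing the conclusion over $D'$ proves the claim.

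\medskip\noindent\emph{Step 3: the matching.} By Lemma~\ref{lem:defect}, $H-A'$ has a matching of size $t$. Extend it by covering each vertex of $P$ with an edge whose other vertices lie in $B\setminus A'$. This can be done greedily, since each vertex of $P$ has $\beta n^{k-1}$ edges into $B$ and only $O(|W|)=o(\beta n)$ vertices must be avoided.

There remain $m'=m-t-|P|=\Omega(n)$ uncovered vertices in $A'$. Since $n\ge km$, at least $(k-1)m'$ uncovered vertices lie outside $A'$. Choose $k-1$ disjoint classes of size $m'$ among the latter, and take the former as a $k$th class. By Step 2, each vertex of these classes lies in only $o(n^{k-1})$ transversal nonedges. The theorem of Daykin and H\"aggkvist gives $m'$ further disjoint edges, for a total of $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The asymptotic formula is part of Lemma~\ref{lem:barriers}. Suppose that there is a sequence of counterexamples with $n\to\infty$. By Theorem~\ref{thm:nonext}, for every $\varepsilon_0>0$ all but finitely many of them have a set $A$ with $\bigl||A|-n/k\bigr|\le\varepsilon_0n$ and $e(H-A)\le\varepsilon_0n^k$. So we may choose $A$ with $|A|=n/k+o(n)$ and $e(H-A)=o(n^k)$. Since $\theta_d(k,n)\ge\rho(S^r_{n-d,n/k-1})$, condition \eqref{eq:standing} holds with $m=n/k$. Theorem~\ref{thm:ext} then gives a perfect matching, a contradiction.
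\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Take a sequence of counterexamples with $m/n\to x\in(0,\frac1k)$. By Lemma~\ref{lem:barriers}, every link has $\lambda\ge\Lambda_r(x)-o(1)$. Also $\nu(H)\le(x+o(1))n$. Applying Theorem~\ref{thm:stab} with $\varepsilon$ tending slowly to zero gives a set $A$ with $|A|=m+o(n)$ and $e(H-A)=o(n^k)$. Theorem~\ref{thm:ext} then gives $\nu(H)\ge m$, a contradiction.
\end{proof}

\section{Concluding remarks}\label{sec:conc}

Our proofs use compactness, and they give no explicit bound on the order. They also leave two ranges of matching sizes untreated, namely $m=o(n)$ and $0<n-km=o(n)$. In the second range one should expect congruence obstructions that leave a bounded number of vertices uncovered.

Some restriction on $x$ is needed in Theorem~\ref{thm:ineq}. A variable equal to $1/r$ with probability $rx$, and to zero otherwise, corresponds to a clique and gives the value $(rx)^{r-1}$. By \eqref{eq:z}, this exceeds $\Lambda_r(x)$ exactly when $z_r(x)<r$. The two values agree at $r=2$ and $x=\frac13$. This explains why $3$-graphs have the two extremal space barriers found in~\cite{LLYZ}, while for $k\ge4$ only one space barrier occurs. It is natural to expect that $\max\{\Lambda_r(x),(rx)^{r-1}\}$ is the sharp bound for all $x\le1/r$. Our argument does not reach the crossing point, because it needs $z_r(x)-r$ to be bounded away from zero.

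Finally, the barriers are used as a family in the definition of $\theta_d(k,n)$. When a parity barrier is extremal, it would be interesting to decide which size of $A$ maximizes $\sigma_d$.

\begin{thebibliography}{99}

\bibitem{AFHRRS}
N. Alon, P. Frankl, H. Huang, V. R\"odl, A. Ruci\'nski and B. Sudakov, Large matchings in uniform hypergraphs and the conjectures of Erd\H os and Samuels, J. Combin. Theory Ser. A 119 (2012) 1200--1215.

\bibitem{CLZ}
M. Cao, H. Liu and H. Zhang, A near-optimal linear range for the Erd\H os matching conjecture, preprint, arXiv:2608.19118, 2026.

\bibitem{CSW}
C. Chi, S. Sun and Y. Wang, A proof of the Erd\H os matching conjecture for large matchings via sharp tail probability for sums of i.i.d.\ nonnegative random variables, preprint, arXiv:2610.16203, 2026.

\bibitem{CD}
J. Cooper and A. Dutle, Spectra of uniform hypergraphs, Linear Algebra Appl. 436 (2012) 3268--3292.

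\bibitem{DH}
D. E. Daykin and R. H\"aggkvist, Degrees giving independent edges in a hypergraph, Bull. Austral. Math. Soc. 23 (1981) 103--109.

\bibitem{FGH}
S. Friedland, S. Gaubert and L. Han, Perron--Frobenius theorem for nonnegative multilinear forms and extensions, Linear Algebra Appl. 438 (2013) 738--749.

\bibitem{FHWYZZ}
W. Fu, Y. Han, G. Wang, J. Yan, P. Zhang and Z. Zhou, Sharp small-deviation inequalities for sums of independent nonnegative random variables, preprint, arXiv:2607.23980, 2026.

\bibitem{Han}
J. Han, Decision problem for perfect matchings in dense $k$-uniform hypergraphs, Trans. Amer. Math. Soc. 369 (2017) 5197--5218.

\bibitem{HLWY}
J. Han, H. Lu, B. Wang and F. Yuan, Exact minimum $d$-degree thresholds for hypergraph perfect matchings, preprint, arXiv:2608.21347, 2026.

\bibitem{HN}
Y. Han and Z. Nie, A sharp refinement of Samuels' inequality via cap moves, preprint, arXiv:2608.22816, 2026.

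\bibitem{Kahn}
J. Kahn, A linear programming perspective on the Frankl--R\"odl--Pippenger theorem, Random Structures Algorithms 8 (1996) 149--157.

\bibitem{KKM}
P. Keevash, F. Knox and R. Mycroft, Polynomial-time perfect matchings in dense hypergraphs, Adv. Math. 269 (2015) 265--334.

\bibitem{LLYZ}
H. Lin, H. Lu, F. Yuan and X. Zhao, A local spectral condition for perfect matchings in $3$-graphs, preprint, arXiv:2604.13726, 2026.

\bibitem{Ling}
Z. Ling, On Samuels' conjecture, preprint, arXiv:2608.18392, 2026.

\bibitem{Liu}
P. Liu, Exact local spectral thresholds for loose and tight Hamilton cycles in $3$-graphs, preprint, arXiv:2611.12453, 2026.

\bibitem{LO}
P. Liu and S. O, Exact local spectral thresholds for perfect matchings in $3$-graphs and $3$-partite $3$-graphs, preprint, arXiv:2609.26832, 2026.

\bibitem{LM}
A. Lo and K. Markstr\"om, $F$-factors in hypergraphs via absorption, Graphs Combin. 31 (2015) 679--712.

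\bibitem{LY}
H. Lu and F. Yuan, A spectral condition for perfect matchings in $3$-partite $3$-graphs, preprint, arXiv:2606.15771, 2026.

\bibitem{RRS}
V. R\"odl, A. Ruci\'nski and E. Szemer\'edi, Perfect matchings in large uniform hypergraphs with large minimum collective degree, J. Combin. Theory Ser. A 116 (2009) 613--636.

\bibitem{TZ}
A. Treglown and Y. Zhao, Exact minimum degree thresholds for perfect matchings in uniform hypergraphs, J. Combin. Theory Ser. A 119 (2012) 1500--1522.

\end{thebibliography}
\end{document}
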